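# Partially Ordered Knapsack in Dimension Three

Claude

*Autonomous unpublished manuscript*

## Abstract

The partially ordered knapsack problem asks for a most profitable downward closed set of items within a budget. It has an FPTAS on orders of dimension two, and in dimension four it is as hard to approximate as Densest $k$-Subgraph. We settle the remaining case. Orders of dimension three admit a polynomial-time approximation scheme (PTAS) that never exceeds the budget, and they admit no efficient PTAS unless $\mathrm{FPT}=\mathrm{W}[1]$. The algorithm enumerates a few expensive items and rounds a linear program on the rest using separators. A randomized version works for every order with *minor-free supports*. This includes planar precedence graphs and the three-dimensional slope cones of open-pit mining. We also improve the ratio $4/3$ for single-machine scheduling under three-dimensional precedence constraints.

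## 1 Introduction

Many selection problems have prerequisites. A block of ore can be mined only after the rock above it (Chicoisne et al., 2012). A forwarding rule can be cached only together with the rules it depends on (Doron-Arad et al., 2024). With a budget, both become the *partially ordered knapsack problem* (POK). In general POK is at least as hard to approximate as Densest $k$-Subhypergraph, so good algorithms must use the structure of the order.

The standard measure of this structure is *dimension*, the least $d$ such that the order embeds in $\mathbb R^d$ with the coordinatewise order. Kolliopoulos and Steiner (2007) gave a fully polynomial-time approximation scheme (FPTAS) for dimension two. A classical embedding shows that dimension four already contains Densest $k$-Subgraph. Dimension three contains the incidence orders of all planar graphs (Schnyder, 1989) and the grid $\mathbb N^3$, and we know of no earlier constant-factor approximation for it. We answer the following question:

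> *How well can a knapsack be packed when its precedence constraints have dimension three?*

| Dimension | Approximability of POK | Reference |
|---|---|---|
| $\le 2$ | FPTAS | Kolliopoulos and Steiner (2007) |
| $3$ | PTAS, and no efficient PTAS unless $\mathrm{FPT}=\mathrm W[1]$ | Theorems 4.3 and 4.4 |
| $\ge 4$ | no constant factor under the Exponential Time Hypothesis (ETH) | Theorem 4.4 |

### 1.1 Our contributions and techniques

1. We prove a rounding lemma for *light* orders, in which every item is cheap even together with its predecessors (Lemma 3.6). Such an order splits into cheap pieces that share few predecessors. This lets us round a fractional solution with no loss of profit and a small increase in cost.

2. We give a PTAS for POK in dimension three, and one for its covering version, with running time $n^{O(1/\varepsilon^3)}$ times a polynomial in the input size (Theorems 4.1 and 4.3). The main obstacle is the exact budget, since the enumerated items may use almost all of it. We show that giving up a little profit frees a fixed fraction of *whatever budget remains*. The proof applies the rounding lemma to the reversed order, with cost and profit exchanged.

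3. We extend both schemes, with Las Vegas randomization, to all orders with minor-free supports. These include the reachability orders of minor-free digraphs and the orders defined by convex cones in $\mathbb R^3$. This version needs only the order, and no embedding.

4. We show that neither the type of scheme nor the dimension can be improved (Theorem 4.4), and give applications to mining, polynomial approximation and scheduling (Section 5).

### 1.2 Related works

**Knapsack with precedence constraints.** Johnson and Niemi (1983) gave an FPTAS for trees. Borradaile et al. (2012) gave a PTAS for arbitrary orders with unit costs and unit profits. Doron-Arad et al. (2024) ruled out an efficient PTAS for that case under Gap-ETH. They also showed that POK with unit costs and general profits is equivalent to Densest $k$-Subhypergraph. Geometric versions of the latter problem were studied by Chlamtáč et al. (2018) and Kumar et al. (2019).

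It is well known that the linear relaxation of POK is solved by a mixture of two nested solutions (see Chicoisne et al., 2012). Partial enumeration goes back to Sahni (1975). Giving up profit to pay for an approximate treatment of the budget is also a familiar device. For example, Ghadiri et al. (2023) do so for box-shaped solutions by shortening one long side.

**Supports and separators.** Planar supports are a standard tool in geometric packing and covering (Pyrga and Ray, 2008; Raman and Ray, 2020). Lee (2017) proved a separator theorem for intersection graphs of connected sets in a minor-free graph. We use its algorithmic extension by Korhonen and Lokshtanov (2024). Our edge count uses the sampling method of Clarkson and Shor (1989), and our recursive partition follows Frederickson (1987).

## 2 Preliminaries

**Notation.** Let $P=(V,\le)$ be a partial order with $n=|V|$. For $X\subseteq V$, let ${\downarrow}X$ and ${\uparrow}X$ be the sets of elements weakly below and weakly above some element of $X$. An *ideal* is a set $I$ with $I={\downarrow}I$. We write $P[U]$ for the order induced on $U$. The *dual* of $P$ is the reversed order. For a function $f$ on $V$, let $f(X)=\sum_{v\in X}f(v)$. A *fractional ideal* is a vector $x\in[0,1]^V$ with $x_u\ge x_v$ whenever $u\le v$.

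**Packing and covering.** Each element has a cost $c(v)$ and a profit $p(v)$, both nonnegative rationals. Given a budget $B\ge0$ or a target $T\le p(V)$, we optimize over ideals $I$:

$$
\textbf{Packing (POK):}\quad \max\{p(I): c(I)\le B\},
\qquad
\textbf{Covering:}\quad \min\{c(I): p(I)\ge T\}.
$$

**Cone orders.** Let $K\subseteq\mathbb R^3$ be a closed, pointed, convex cone with nonempty interior. Its *cone order* is defined by $u\le v$ if $v-u\in K$. The orders of dimension at most three are the finite cone orders of the nonnegative orthant. A *realizer* is an embedding into this orthant order. We may assume that each coordinate of a realizer is a bijection from $V$ to $[n]=\{1,\dots,n\}$.

**Tools.** We use the following published results.

- **(T1)** For each $h$ there is a constant $d_h$ such that a $K_h$-minor-free graph on $N$ vertices has at most $d_hN$ edges (Mader, 1967).
- **(T2)** Fix a graph $F$, and let $G$ have $N\ge2$ vertices, $m$ edges and no induced minor $F$. A randomized polynomial-time algorithm finds $O_F(\sqrt m)$ vertices whose removal leaves components with at most $2N/3$ vertices each (Korhonen and Lokshtanov, 2024, Theorem 1.1). The output can be checked, so the algorithm can be made Las Vegas.
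- **(T3)** Let a planar graph have $m$ vertices with nonnegative weights. In polynomial time its vertices can be partitioned into $A_1,A_2,Z$ so that $|Z|=O(\sqrt m)$, no edge joins $A_1$ to $A_2$, and each $A_i$ has at most $2/3$ of the weight (Lipton and Tarjan, 1979).
- **(T4)** Given $N$ points in $\mathbb R^3$ and $1\le k\le N$, a deterministic polynomial-time algorithm finds $O(N/k)$ *apexes*, each dominating $O(k)$ input points coordinatewise. Every point of $\mathbb R^3$ that dominates at most $k$ input points is dominated by an apex (Afshani and Tsakalidis, 2018).
- **(T5)** Let a set system on a finite weighted ground set have VC dimension less than $h$, and let $0<\eta<1$. Some set of $O(h\eta^{-1}\log(2/\eta))$ elements meets every member that has more than an $\eta$ fraction of the weight (Haussler and Welzl, 1987).

## 3 Rounding on light orders

### 3.1 Minor-free supports

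We first isolate the property of three-dimensional orders that we use. The empty set counts as connected.

**Definition 3.1.** The order $P$ is *$h$-supported* if, for every $Q\subseteq V$, there are $K_h$-minor-free graphs $H^\uparrow$ and $H^\downarrow$ on the vertex set $Q$ such that, for every $v\in V$,

- $Q\cap{\uparrow}v$ induces a connected subgraph of $H^\uparrow$, and
- $Q\cap{\downarrow}v$ induces a connected subgraph of $H^\downarrow$.

The property is inherited by induced orders and by the dual.

**Lemma 3.2.** *Fix a cone order on $\mathbb R^3$, and let $Q,W\subseteq\mathbb R^3$ be finite. There is a planar graph on $Q$ in which $\{q\in Q:v\le q\}$ is connected for every $v\in W$. For the orthant and rational points, it can be computed in polynomial time.*

Applying this to $K$ and $-K$ shows that finite cone orders are $5$-supported. In particular, so are all orders of dimension at most three.

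**Lemma 3.3.** *The reachability order of an acyclic digraph whose underlying graph is $K_h$-minor-free is $h$-supported.*

We prove both lemmas in Appendix A.1.

**Convention.** From now on $h$ is fixed and $P$ is $h$-supported. Constants may depend on $h$. In the remaining statements, algorithms are deterministic if $P$ is given with a three-dimensional realizer. Otherwise they are Las Vegas, and time bounds hold in expectation. The only step that differs is the next lemma.

### 3.2 Splitting and rounding

**Lemma 3.4.** *There is a constant $C\ge1$ with the following property. Let $a:V\to\mathbb Z_{\ge1}$, $Q\subseteq V$ and $N=a({\downarrow}Q)$. Suppose that $a({\downarrow}q)\le k\le N$ for all $q\in Q$. In time polynomial in $n$ and $N$, we can partition $Q$ into $Q_1,Q_2$ such that*

$$
a({\downarrow}Q_i)\le \tfrac23N+C\sqrt{kN}\quad(i=1,2),
\qquad
a({\downarrow}Q_1)+a({\downarrow}Q_2)\le N+C\sqrt{kN}.
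$$

The proof is in Appendix A.2. Call $P$ *$\theta$-light* if $c({\downarrow}v)\le\theta$ for all $v\in V$. For $0<\varepsilon\le1$, define

$$
L(\varepsilon)=2\,(80C/\varepsilon)^2 .
$$

**Lemma 3.5.** *If $P$ is $\theta$-light, then in polynomial time we can partition $V$ into $Q_1,\dots,Q_m$ such that*

$$
c({\downarrow}Q_i)\le L(\varepsilon)\,\theta\quad\text{for all }i,
\qquad
\sum_{i=1}^m c({\downarrow}Q_i)\le(1+\varepsilon)\,c(V).
$$

*Proof.* Write $L=L(\varepsilon)$. If $c(V)\le L\theta$, use a single part. Otherwise $\theta>0$, and we set

$$
\sigma=\theta/n,\qquad a(v)=\lfloor c(v)/\sigma\rfloor+1,\qquad k=2n .
$$

Then $c(v)\le\sigma a(v)\le c(v)+\sigma$. It follows that $a({\downarrow}v)\le k$ for all $v$, and that $a(V)\le n(n+1)$.

Start with the single part $V$. Use Lemma 3.4 to split any part $Q$ with $N=a({\downarrow}Q)>kL/2$. At such a split,

$$
s:=C\sqrt{k/N}\le\varepsilon/80\le1/12 .
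$$

Both children therefore satisfy $a({\downarrow}Q_i)\le 3N/4$. In particular both are nonempty, so there are fewer than $n$ splits. Each final part has $c({\downarrow}Q)\le\sigma kL/2=L\theta$.

A split multiplies the weight of the part being split by at most $1+s$. Along a root-to-leaf path of the recursion, $N$ shrinks by a factor of at most $3/4$ in each step. The values of $s$ on the path thus sum to at most

$$
\frac{\varepsilon}{80}\sum_{j\ge0}(3/4)^{j/2}\le\frac{\varepsilon}{10}.
$$

Induction on the recursion tree gives $\sum_i a({\downarrow}Q_i)\le e^{\varepsilon/10}a(V)$. Since $\theta<c(V)/L\le\varepsilon c(V)/10$, we obtain

$$
\sum_i c({\downarrow}Q_i)\le e^{\varepsilon/10}\bigl(c(V)+\theta\bigr)\le e^{\varepsilon/5}c(V)\le(1+\varepsilon)c(V). \qquad\square
$$

**Lemma 3.6 (Rounding).** *Let $P$ be $\theta$-light and let $x$ be a fractional ideal. In polynomial time we can find an ideal $I$ with*

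$$
p(I)\ge p\cdot x,\qquad c(I)\le(1+\varepsilon)\,c\cdot x+L(\varepsilon)\,\theta .
$$

*Proof.* The level sets $\{v:x_v\ge t\}$, for $0<t\le1$, form a chain of ideals. The vector $x$ is a convex combination of their indicators. Among all convex combinations of this chain with profit at least $p\cdot x$, minimize the cost. This linear program has two constraints besides nonnegativity, so a basic optimum uses at most two ideals $J_1\subseteq J_2$. With $W=J_2\setminus J_1$, we get $\lambda\in[0,1]$ such that

$$
p(J_1)+\lambda p(W)\ge p\cdot x,\qquad c(J_1)+\lambda c(W)\le c\cdot x. \tag{1}
$$

If $\lambda p(W)=0$, return $J_1$. Otherwise apply Lemma 3.5 to $P[W]$, which is also $\theta$-light. Set

$$
\gamma_i=c(W\cap{\downarrow}Q_i),\qquad \pi_i=p(Q_i),\qquad \Gamma=\sum_i\gamma_i\le(1+\varepsilon)c(W).
$$

Sort the parts by nonincreasing $\pi_i/\gamma_i$, with those having $\gamma_i=0$ first. Then

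$$
\pi_i\gamma_l\le\pi_l\gamma_i\qquad\text{for } l<i. \tag{2}
$$

Let $j$ be the least index with $\sum_{l\le j}\pi_l\ge\lambda p(W)$. Sum (2) over $l<j\le i$, and add $\sum_{i,l<j}\pi_i\gamma_l$ to both sides. This gives

$$
p(W)\sum_{l<j}\gamma_l\le\Gamma\sum_{l<j}\pi_l\le\Gamma\lambda\,p(W).
$$

Hence $\sum_{l\le j}\gamma_l\le(1+\varepsilon)\lambda c(W)+L(\varepsilon)\theta$. The ideal $I=J_1\cup{\downarrow}(Q_1\cup\dots\cup Q_j)$ is contained in $J_2$, so $c(I)\le c(J_1)+\sum_{l\le j}\gamma_l$. Both claims now follow from (1). $\square$

## 4 Algorithm

### 4.1 Warm-up: the covering problem

In the covering problem we may overspend slightly. It is then enough to enumerate elements until the rest of an optimal solution is light compared with its total cost.

**Algorithm 1: `Cover`**

*Input:* order $P$, costs $c$, profits $p$, target $T$, accuracy $0<\varepsilon\le1$.

1. For each $S\subseteq V$ with $|S|\le L(\varepsilon)/\varepsilon$, set $A={\downarrow}S$. For each $\theta\in\{0\}\cup\{c({\downarrow}v\setminus A):v\in V\}$:
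   1. Let $U=\{v\notin A: c({\downarrow}v\setminus A)\le\theta\}$.
   2. Minimize $c\cdot x$ over fractional ideals of $P[U]$ with $p\cdot x\ge T-p(A)$. Skip this iteration if there are none.
   3. Round $x$ to an ideal $I$ of $P[U]$ using Lemma 3.6, and record $A\cup I$.
2. Return the cheapest recorded set.

**Theorem 4.1.** *Algorithm 1 returns an ideal of profit at least $T$ and cost at most $(1+2\varepsilon)\,\mathrm{OPT}$. Its running time is $n^{O(1/\varepsilon^3)}$ times a polynomial in the input size.*

*Proof.* In each iteration, $A\cup U$ is an ideal and $P[U]$ is $\theta$-light. Every recorded set is therefore an ideal of profit at least $T$.

Let $I^*$ be optimal, and put $\tau=\varepsilon\,\mathrm{OPT}/L(\varepsilon)$. Start from $S=\varnothing$. While some $v\in I^*$ has $c({\downarrow}v\setminus{\downarrow}S)>\tau$, add it to $S$. Each step increases $c({\downarrow}S)\le\mathrm{OPT}$ by more than $\tau$. Thus there are at most $L(\varepsilon)/\varepsilon$ steps, and none if $\mathrm{OPT}=0$.

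Consider the iteration with this $S$, in which $\theta$ is the largest value of $c({\downarrow}v\setminus A)$ over $v\in I^*$, or $0$ if $I^*$ is empty. Then $\theta\le\tau$ and $I^*\setminus A\subseteq U$. The indicator of $I^*\setminus A$ is feasible for the linear program. The recorded set therefore costs at most

$$
c(A)+(1+\varepsilon)\bigl(\mathrm{OPT}-c(A)\bigr)+L(\varepsilon)\tau\le(1+2\varepsilon)\,\mathrm{OPT}.
$$

The running time follows from $L(\varepsilon)=O(\varepsilon^{-2})$. $\square$

### 4.2 PTAS for the packing problem

An error proportional to the total cost is too large for packing. The enumerated ideal $A$ may leave only a tiny part of the budget, while that part earns most of the profit. The next lemma creates slack on the scale of the remaining budget.

**Lemma 4.2 (Slack).** *For $0<\varepsilon<1$ there is a number $s(\varepsilon)=O(\varepsilon^{-1}\log(2/\varepsilon))$ with the following property. For every ideal $I$, there are $S\subseteq I$ with $|S|\le s(\varepsilon)$ and an ideal $J$ with ${\downarrow}S\subseteq J\subseteq I$ such that*

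$$
p(J)\ge(1-3\varepsilon)\,p(I),\qquad c(J\setminus{\downarrow}S)\le(1-\varepsilon)\,c(I\setminus{\downarrow}S).
$$

*Proof.* If $p(I)=0$, take $S=J=\varnothing$. Otherwise consider the set system $\{I\cap{\uparrow}v:v\in V\}$. If it shattered a set $Q$ of size $h$, every pair in $Q$ would be connected in the graph $H^\uparrow$ on $Q$. That graph would then be $K_h$. So the VC dimension is less than $h$.

Put $\eta=\varepsilon/L(1)$. By (T5), some $S\subseteq I$ of the required size meets every set $I\cap{\uparrow}v$ of profit greater than $\eta\,p(I)$. Let $U=I\setminus{\downarrow}S$. If $v\in U$, then ${\uparrow}v$ misses $S$, and so

$$
p(I\cap{\uparrow}v)\le\eta\,p(I).
$$

Now take the dual of $P[U]$, with $p$ as its cost and $c$ as its profit. This order is $h$-supported and $\eta\,p(I)$-light. Apply Lemma 3.6 with accuracy $1$ to the constant fractional ideal $x\equiv\varepsilon$. We obtain a set $F$, upward closed in $U$, with

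$$
c(F)\ge\varepsilon\,c(U),\qquad p(F)\le2\varepsilon\,p(U)+L(1)\,\eta\,p(I)\le3\varepsilon\,p(I).
$$

Since $U$ is upward closed in $I$, so is $F$. Therefore $J=I\setminus F$ is an ideal with the stated properties. $\square$

**Algorithm description.** We enumerate the set $S$ of Lemma 4.2 and the approximate profit of $J\setminus{\downarrow}S$. We then solve a covering problem outside ${\downarrow}S$. The slack pays for the error of that solution.

**Algorithm 2: `Pack`**

*Input:* order $P$, costs $c$, profits $p$, budget $B$, accuracy $0<\varepsilon<1/4$.

1. For each $S\subseteq V$ with $|S|\le s(\varepsilon)$, set $A={\downarrow}S$. For each $T=i\varepsilon p(v)$ with $v\in V$, integer $0\le i\le n/\varepsilon$ and $T\le p(V\setminus A)$:
   1. Run `Cover` on $P[V\setminus A]$ with target $T$ and accuracy $\varepsilon/2$, obtaining $I$.
   2. If $c(A\cup I)\le B$, record $A\cup I$.
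2. Return the most profitable recorded set.

**Theorem 4.3.** *Algorithm 2 returns an ideal of cost at most $B$ and profit at least $(1-4\varepsilon)\,\mathrm{OPT}$. Its running time is $n^{O(1/\varepsilon^3)}$ times a polynomial in the input size.*

*Proof.* Every recorded set is a feasible ideal. Apply Lemma 4.2 to an optimal ideal $I^*$, obtaining $S$ and $J$. Put $A={\downarrow}S$ and $J'=J\setminus A$.

Some enumerated target satisfies

$$
(1-\varepsilon)p(J')\le T\le p(J').
$$

If $p(J')=0$, take $T=0$. Otherwise let $v$ be the most profitable element of $J'$, and round $p(J')\le n\,p(v)$ down to a multiple of $\varepsilon p(v)$.

The set $J'$ is an ideal of $P[V\setminus A]$ that meets this target. By Theorem 4.1 and Lemma 4.2, the ideal $I$ returned by `Cover` satisfies

$$
c(A\cup I)\le c(A)+(1+\varepsilon)(1-\varepsilon)\,c(I^*\setminus A)\le c(I^*)\le B .
$$

Hence $A\cup I$ is recorded. Its profit is at least

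$$
p(A)+(1-\varepsilon)p(J')\ge(1-\varepsilon)(1-3\varepsilon)\,\mathrm{OPT}\ge(1-4\varepsilon)\,\mathrm{OPT}.
$$

There are at most $n^{s(\varepsilon)+O(1)}/\varepsilon$ calls to `Cover`, which gives the running time. $\square$

An *efficient* PTAS runs in time $f(1/\varepsilon)$ times a fixed polynomial in the input size. The next theorem completes the classification.

**Theorem 4.4.** *The following hold even when the embedding of the order is given.*

1. *Unless $\mathrm{FPT}=\mathrm W[1]$, in dimension three the packing problem has no efficient PTAS and the covering problem has no FPTAS.*
2. *An $\alpha$-approximation for packing in dimension four gives a $6\alpha$-approximation for Densest $k$-Subgraph.*

Densest $k$-Subgraph has no polynomial-time constant-factor approximation under ETH (Manurangsi, 2017), so neither does POK in dimension four. We prove Theorem 4.4 in Appendix B.

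## 5 Applications

**Open-pit mining.** Represent blocks by points of $\mathbb R^3$. Suppose that a block can be removed only after all blocks in a fixed upward slope cone at its position. Feasible pits are the ideals of a cone order. Theorem 4.3 gives a PTAS for maximizing the recovered ore under a tonnage budget, for every slope cone. Here block values must be nonnegative.

**Best approximation on lower sets.** Consider minimizing the *discarded* profit $p(V\setminus I)$ subject to $c(I)\le B$. The complement of $I$ is an ideal of the dual order, and it must have cost at least $c(V)-B$. This is a covering problem with cost and profit exchanged, so Theorem 4.1 applies. Taking squared coefficients as profits, with unit costs, gives the following.

**Corollary 5.1.** *Let $f=\sum_{\nu\in\Lambda}f_\nu\phi_\nu$ be an orthonormal expansion over an explicitly given finite ideal $\Lambda\subseteq\mathbb N^3$. For fixed $\varepsilon>0$ and any $m$, a deterministic polynomial-time algorithm finds an ideal of at most $m$ indices whose truncation error is within a factor $1+\varepsilon$ of the best such ideal.*

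**Scheduling.** In $1|\mathrm{prec}|\sum w_jC_j$, we order jobs on one machine to minimize their total weighted completion time. Let $c(v)>0$ be the processing time of $v$ and $p(v)$ its weight. Every feasible schedule pays the fixed cost $\Phi=\sum_vp(v)\,c({\downarrow}v)$. Given a three-dimensional realizer, the vertex cover method of Ambühl et al. (2011) finds a schedule of cost at most

$$
\Phi+\tfrac43(\mathrm{OPT}-\Phi). \tag{3}
$$

Lemma 3.5 improves the resulting ratio $4/3$ by a small constant.

**Theorem 5.2.** *There is an absolute constant $\delta>0$ such that $1|\mathrm{prec}|\sum w_jC_j$, given a three-dimensional realizer, has a deterministic polynomial-time $(4/3-\delta)$-approximation.*

*Proof.* Sidney's (1975) decomposition, which is computable in polynomial time, splits the jobs into blocks that some optimal schedule processes consecutively. No ideal of a block has a larger ratio $p/c$ than the block itself. It suffices to approximate each block separately.

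Blocks of weight zero are trivial. We may thus assume that $c(V)=p(V)=1$ and that $p(I)\le c(I)$ for every ideal $I$. In any schedule, each completion time is then at least the weight completed so far. Hence $1/2\le\mathrm{OPT}\le1$.

Let $L=L(1/10)$ and $\theta=1/(20(L+1))$. If $\Phi\ge\theta^2$, then (3) is at most $(4/3-\theta^2/3)\,\mathrm{OPT}$.

Otherwise the ideal $Q=\{v:c({\downarrow}v)\le\theta\}$ satisfies $p(V\setminus Q)\le\Phi/\theta<\theta$. Apply Lemma 3.5 to $P[Q]$ with accuracy $1/10$. Put $\gamma_i=c({\downarrow}Q_i)$ and $\pi_i=p(Q_i)$, and sort the parts so that (2) holds. Schedule ${\downarrow}Q_1$, then the rest of ${\downarrow}Q_2$, and so on, with $V\setminus Q$ last. The cost is at most

$$
\sum_{l<i}\pi_i\gamma_l+L\theta+\theta
\le\frac12\Bigl(\sum_i\pi_i\Bigr)\Bigl(\sum_l\gamma_l\Bigr)+\frac1{20}
\le\frac35\le\frac65\,\mathrm{OPT}.
$$

The theorem follows with $\delta=\theta^2/3$. $\square$

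We do not know whether this scheduling problem has a PTAS.

## Appendix A: Missing analysis from Section 3

### A.1 Proofs of Lemmas 3.2 and 3.3

Both proofs use the following observation. Suppose that $\varphi$ maps the vertices of a graph onto $Q$ and has connected fibers. Contracting the fibers gives a minor on $Q$ in which the image of every connected set is connected.

*Proof of Lemma 3.2.* We may assume that $Q$ is an antichain. Indeed, each nonmaximal element can afterwards be attached as a leaf to a maximal element above it. This preserves planarity and the required connectivity.

Choose linear coordinates $(y,z)\in\mathbb R^2\times\mathbb R$ with $(0,1)$ in the interior of $K$. Then $K=\{(y,z):z\ge g(y)\}$ for a finite, positively homogeneous and subadditive function $g$. For $q=(y_q,z_q)\in Q$, put

$$
f_q(y)=z_q-g(y_q-y).
$$

Thus $(y,z)\le q$ exactly when $z\le f_q(y)$. Fix a numbering of $Q$, and let $\varphi(y)$ be the first $q$ that maximizes $f_q(y)$. As for additively weighted Voronoi diagrams, the following three properties hold.

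**(a)** *$\varphi(y_q)=q$.* For $r\ne q$ we have $q\not\le r$, so $f_r(y_q)<z_q=f_q(y_q)$.

**(b)** *If $\varphi(y)=q$, then $\varphi\equiv q$ on the segment $[y,y_q]$.* Let $y'$ lie on this segment. Homogeneity gives $f_q(y')-f_q(y)=g(y'-y)$. Subadditivity gives $f_r(y')-f_r(y)\le g(y'-y)$ for every $r$. So no difference $f_q-f_r$ is smaller at $y'$ than at $y$.

**(c)** *If $v\le q$ and $y\in[y_v,y_q]$, then $v\le\varphi(y)$.* Some point $w=(y,z)$ lies on the segment $[v,q]$, and it satisfies $v\le w\le q$. Then $z\le f_q(y)\le f_{\varphi(y)}(y)$, so $w\le\varphi(y)$.

Draw a red segment $[y_v,y_q]$ for each $v\in W$ and $q\in Q$ with $v\le q$. Say that two segments *cross* at a point if it is their only common point. Let $Y$ consist of all points $y_q$, together with all endpoints and crossings of red segments. For each $y\in Y$, draw a blue segment $[y,y_{\varphi(y)}]$. Segments may be single points. Subdivide all segments at all endpoints and crossings, merging overlaps. This gives a finite plane graph.

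Every vertex of this graph lies on a blue segment. By (a) and (b), the vertices labeled $q$ by $\varphi$ form a connected set that contains $y_q$. Contract these sets to obtain a planar graph on $Q$.

For $v\in W$, the red segments drawn for $v$ form a connected subgraph. By (a) and (c), its set of labels is exactly $\{q\in Q:v\le q\}$. That set is therefore connected after contraction.

For the orthant, take $y=(x_1-x_3,\,x_2-x_3)$, $z=x_3$ and $g(y)=\max(0,-y_1,-y_2)$. The construction then uses polynomially many rational points of polynomial bit length. $\square$

*Proof of Lemma 3.3.* Fix $Q$ and a linear extension of $P$. For $v\in{\downarrow}Q$, let $\varphi(v)$ be the first element of $Q\cap{\uparrow}v$. Then $\varphi(q)=q$ for $q\in Q$.

Suppose that $\varphi(v)=q$ and that $w$ lies on a directed path from $v$ to $q$. Then $q\in{\uparrow}w\subseteq{\uparrow}v$, so $\varphi(w)=q$. The fibers of $\varphi$ are therefore connected, and contracting them gives a $K_h$-minor-free graph on $Q$.

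For each $v$, the set ${\uparrow}v\cap{\downarrow}Q$ is connected in the underlying graph. Its image is $Q\cap{\uparrow}v$. This gives $H^\uparrow$, and reversing all arcs gives $H^\downarrow$. $\square$

### A.2 Proof of Lemma 3.4

Replace each $u\in{\downarrow}Q$ by $a(u)$ copies, so that there are $N$ copies in total. A copy of $u$ *belongs to* $q\in Q$ if $u\le q$. We will partition the copies into $X,Y_1,Y_2$ such that

$$
|X|\le C\sqrt{kN},\qquad |Y_1|,|Y_2|\le 2N/3,\qquad
\text{no } q\in Q \text{ has copies in both } Y_1 \text{ and } Y_2. \tag{4}
$$

Given such a partition, let $Q_1$ consist of the elements of $Q$ with no copy in $Y_2$, and let $Q_2=Q\setminus Q_1$. All copies of elements of ${\downarrow}Q_i$ lie in $X\cup Y_i$. Hence $a({\downarrow}Q_i)\le|X|+|Y_i|$, which proves the lemma. The case $N=1$ is trivial, so assume that $N\ge2$.

**General supported orders.** Define a graph $G$ on the copies by joining two copies if they belong to a common element of $Q$.

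*The graph $G$ has $O(kN)$ edges.* Since $a(u)\le k$, at most $kN/2$ edges join two copies of the same element. Let $E_0$ be the set of pairs of distinct elements with a common upper bound in $Q$. Choose a random set $R\subseteq{\downarrow}Q$ by including each $u$ independently with probability $a(u)/(2k)$. If $\{u,v\}\in E_0$ has the upper bound $q\in Q$, then

$$
\Pr\bigl[R\cap{\downarrow}q=\{u,v\}\bigr]
\ge\frac{a(u)a(v)}{4k^2}\Bigl(1-\frac{a({\downarrow}q)}{2k}\Bigr)
\ge\frac{a(u)a(v)}{8k^2}.
$$

When this event occurs, $uv$ is an edge of the graph $H^\downarrow$ on $R$. By (T1), that graph has at most $d_h|R|$ edges. Since $\mathbb E|R|=N/(2k)$, taking expectations gives

$$
\sum_{\{u,v\}\in E_0}a(u)a(v)\le4d_hkN .
$$

*The graph $G$ excludes an induced minor.* We follow the argument of Lee (2017). Let $F$ be $K_h$ with each edge subdivided once. Assign to each copy of $u$ the *region* $Q\cap{\uparrow}u$, which is nonempty and connected in the graph $H^\uparrow$ on $Q$. Two copies are adjacent exactly when their regions meet.

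Suppose that $G$ has an induced minor model of $F$. For each branch set, take the union of its regions. Call these unions $R_i$ for the vertices of $K_h$, and $R_{ij}$ for the subdividing vertices. They are all connected in $H^\uparrow$. Two of them meet exactly when the corresponding vertices of $F$ are adjacent.

Inside each $R_{ij}$, take a shortest path from $R_i$ to $R_j$. The interiors of these paths avoid each other and all the sets $R_l$. This gives a $K_h$ minor in $H^\uparrow$, a contradiction.

By (T2), we can now find a set $X$ of $O(\sqrt{kN})$ copies such that all components of $G-X$ have at most $2N/3$ vertices. Group the components into two sets $Y_1,Y_2$ of size at most $2N/3$ each. If a component has at least $N/3$ vertices, take it as $Y_1$. Otherwise add components to $Y_1$ until it has at least $N/3$ vertices or none remain. The copies that belong to any one $q$ form a clique, so (4) holds. The algorithm builds only $G$, and never needs the supports.

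**Orders with a three-dimensional realizer.** Identify the elements with their points in $[n]^3$. Place the $j$-th copy of $u$ at

$$
u-\frac{j}{a(u)+1}(1,1,1),\qquad j\in[a(u)].
$$

The copies have distinct values in each coordinate. An element $q\in Q$ dominates exactly the copies that belong to it, and there are at most $k$ of these.

By (T4), we can compute a set $A$ of $O(N/k)$ apexes, each dominating $O(k)$ copies, such that every $q\in Q$ is dominated by an apex. Every copy is then dominated by an apex too. Lemma 3.2 gives a planar graph on $A$ in which the apexes above each copy form a connected set.

Charge each copy to one apex above it, and apply (T3) with these charges as weights. This gives a partition $A_1,A_2,Z$ of $A$. Let $X$ be the set of copies dominated by an apex in $Z$. Then

$$
|X|=O\bigl(\sqrt{N/k}\bigr)\cdot O(k)=O\bigl(\sqrt{kN}\bigr).
$$

By connectivity, the apexes above any other copy all lie in a single set $A_i$. Put that copy in $Y_i$. It was charged to $A_i$, so $|Y_i|\le2N/3$. Finally, the copies that belong to any $q$ lie below a common apex, so they cannot meet both $Y_1$ and $Y_2$. This proves (4) deterministically. $\square$

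## Appendix B: Proof of Theorem 4.4

### B.1 Dimension three

In Grid Tiling, we are given integers $k,q$ and nonempty sets $S_{ij}\subseteq[q]^2$ for $i,j\in[k]$. We must choose pairs $(a_{ij},b_{ij})\in S_{ij}$ such that

$$
a_{ij}=a_{i+1,j}\quad(i<k),\qquad b_{ij}=b_{i,j+1}\quad(j<k).
$$

This problem is $\mathrm W[1]$-hard with parameter $k$ (Cygan et al., 2015, Chapter 14).

**Sites and links.** Define $N=2k^2$ distinct *sites* in $\mathbb Z^3$ by

$$
\ell_{ij}=i\,(1,-2,1)+j\,(2,-1,-1),\qquad r_{ij}=\ell_{ij}+(1,-1,0).
$$

Every site has coordinate sum zero. The function $\kappa(m)=(m_1-m_3)\bmod3$ is $0$ on the sites $\ell_{ij}$ and $1$ on the sites $r_{ij}$. Whenever both ends exist, create the following *links*:

$$
\{r_{ij},\ell_{i+1,j}\}\ \text{of type }1,\qquad
\{r_{ij},\ell_{i,j+1}\}\ \text{of type }2,\qquad
\{\ell_{ij},r_{ij}\}\ \text{of type }3 .
$$

Each site has at most one link of each type. The ends of a link $e$ of type $t$ agree in coordinate $t$, and differ by $+1$ and $-1$ in the other two. Their coordinatewise minimum $w_e$ has coordinate sum $-1$.

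Let $\mathbf u_1,\mathbf u_2,\mathbf u_3$ be the unit vectors. The integer points of sum zero that dominate $w_e$ are the three points $w_e+\mathbf u_s$, and they have distinct values of $\kappa$. Two of them are the ends of $e$. The third has $\kappa=2$ and is not a site. Therefore the only sites that dominate $w_e$ are the ends of $e$.

**The order.** Let $D=q^2+1$. Encode a pair $(a,b)\in[q]^2$ as

$$
o(a,b)=(a,\ b,\ q^2+q+1-qa-b)\in[D-1]^3 .
$$

Distinct codes are incomparable, and the third coordinate determines the pair. Our order is the coordinatewise order on the following points:

- an *option* $Dm+o(a,b)$ for each site $m\in\{\ell_{ij},r_{ij}\}$ and each $(a,b)\in S_{ij}$;
- a *chain* of points $Dw_e+s\,\mathbf u_t$, with $s\in[D-1]$, for each link $e$ of type $t$.

All offsets lie in $\{0,\dots,D-1\}^3$. A comparison between two points thus implies the same comparison between their base points $m$ or $w_e$. It follows that options are pairwise incomparable, different chains are incomparable, and no chain point is above an option. An option $Dm+o$ is above $Dw_e+s\,\mathbf u_t$ exactly when $m$ is an end of $e$ and $s\le o_t$.

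**Costs and profits.** Number the sites $0,\dots,N-1$, and let $Z=N+1$. Give site number $i$ the value $Z^{N+1}+Z^i$. Write $\mu_m$ for the value of site $m$, and put

$$
T=\sum_m\mu_m,\qquad M=3DN+1,\qquad B=MT+3DN .
$$

Each chain point has cost $2$ and profit $0$. The option $Dm+o$ has profit $\mu_m$ and cost

$$
M\mu_m+3D-\sum_{t:\ m\text{ has a link of type }t}o_t .
$$

**Correctness.** The cost of any ideal is at least $M$ times its profit. Since $M(T+1)>B$, an ideal within the budget has profit at most $T$.

An ideal has profit exactly $T$ if and only if it contains exactly one option from each site. More than $N$ options give profit at least $(N+1)Z^{N+1}>T$. Fewer than $N$ options give profit less than $NZ^{N+1}<T$. With exactly $N<Z$ options, the claim follows from uniqueness of base-$Z$ expansions.

Now fix one option from each site. For a link $e$ of type $t$, let $\alpha_e$ and $\beta_e$ be the $t$-th coordinates of the codes chosen at its ends. The smallest ideal containing these options has cost

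$$
MT+3DN+\sum_e\bigl(2\max(\alpha_e,\beta_e)-\alpha_e-\beta_e\bigr)
=B+\sum_e|\alpha_e-\beta_e| .
$$

This is at most $B$ exactly when $\alpha_e=\beta_e$ on every link. Links of type $3$ force the same pair at $\ell_{ij}$ and $r_{ij}$. Links of types $1$ and $2$ then express the Grid Tiling constraints. So the packing optimum is $T$ for yes-instances and at most $T-1$ otherwise.

The number $T$ depends only on $k$. An efficient PTAS with $\varepsilon=1/(2T)$ would therefore put Grid Tiling in FPT. Similarly, the covering optimum with target $T$ is $B$ for yes-instances and at least $B+1$ otherwise. Since $B\le f(k)\,q^2$ for a computable function $f$, an FPTAS with $\varepsilon=1/(2B)$ would also put Grid Tiling in FPT. $\square$

### B.2 Dimension four

We use the classical embedding of bipartite incidence orders in $\mathbb R^4$ (see Agnarsson et al., 1999). Let $G$ be a graph on $[n]$, let $k\ge2$, and let $m^*$ be the largest number of edges spanned by $k$ vertices. For $i,j\in[n]$, create the points

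$$
u_i=(i,\,n+1-i,\,0,\,0),\qquad v_j=(0,\,0,\,j,\,n+1-j),
$$

each with cost $1$ and profit $0$. For every ordered pair $(i,j)$ of adjacent vertices, create the point $u_i+v_j$ with cost $0$ and profit $1$. The only strict comparisons are $u_i<u_i+v_j$ and $v_j<u_i+v_j$. With budget $2k$, the packing optimum is at least $2m^*$.

Conversely, a feasible ideal of profit $m$ determines at most $2k$ vertices of $G$ that span at least $m/2$ edges. If there are more than $k$ of them, repeatedly delete a vertex of minimum degree until $k$ remain. This keeps at least the fraction

$$
\frac{k(k-1)}{2k(2k-1)}\ge\frac16
$$

of the edges. An $\alpha$-approximation has $m\ge2m^*/\alpha$, and so yields $k$ vertices that span at least $m^*/(6\alpha)$ edges. $\square$
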